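\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\title{Artin's conjecture in sparse sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{apc}{Artin's primitive root conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\Li{\mathrm{Li}}
\newcommand\Q{\mathbf{Q}}
\newcommand\R{\mathbf{R}}
\newcommand\E{\mathbf{E}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\Pg{\tilde{\mathcal{P}}}
\newcommand\lcm{\mathrm{lcm}}
\newcommand\Gal{\mathrm{Gal}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
Let $g\ne-1$ be a nonsquare integer. Under the Generalized Riemann Hypothesis, we find primes with primitive root $g$ in sets that contain only a power-small fraction of the integers. There are infinitely many such primes of the form $\lfloor n^c\rfloor$ when $c>1$ is close to $1$, and infinitely many that omit a given digit in any large base. Moreover, for large $x$ the interval $(x,x+x^{0.93}]$ contains $m$ of them within a distance depending only on $m$. The range of $c$, the size of the base and the exponent $0.93$ are all independent of $g$.
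\end{abstract}

\maketitle

\section{Introduction}

Throughout, $g$ is a fixed integer which is neither $-1$ nor a square. We write $\Pg$ for the set of primes having $g$ as a primitive root, and $\pi_g(x)$ for its counting function. In 1927 Artin made the following prediction.

\begin{apc}
There is a constant $c_g>0$ such that $\pi_g(x)\sim c_g\,x/\log x$.
\end{apc}

Hooley \cite{hooley} deduced from the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH) that
\begin{equation}\label{eq:hooley}
\pi_g(x)=c_g\frac{x}{\log x}+O\Big(\frac{x\log\log x}{(\log x)^2}\Big).
\end{equation}
Under the same hypothesis, Pollack \cite{pollack} showed that $\Pg$ has bounded gaps and contains arbitrarily long runs of consecutive primes; see also \cite{BP}. In 2026 an unconditional proof that $\Pg$ is infinite was announced \cite{openai}, and so were proofs of GRH itself (see \cite{erh1,erh2}). We keep GRH as a stated hypothesis. A reader who accepts those proofs may regard everything below as unconditional.

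Even with GRH available, the error term in \eqref{eq:hooley} is barely smaller than the main term. It says nothing about a set with only $x^{1-\delta}$ elements up to $x$. Many classical theorems on primes concern sets of exactly this kind: Hoheisel's short intervals, the sequences $\lfloor n^c\rfloor$ of Piatetski-Shapiro \cite{PS}, and the integers with a missing digit treated by Maynard \cite{maydigits,maylarge}. We prove the existence part of Artin's conjecture in each of these settings.

\begin{thm}[conditional on GRH]\label{thm:sparse}
There are absolute constants $c_0>1$ and $b_0$ for which the following hold for all large $x$.
\begin{enumerate}
\item[(i)] If $1<c<c_0$, then $\gg x^{1/c}/(\log x)^2$ primes $p\le x$ in $\Pg$ have the form $\lfloor n^c\rfloor$.
\item[(ii)] If $b\ge b_0$ and $0\le a_0<b$, then $\gg x^{\log(b-1)/\log b}/(\log x)^2$ primes $p\le x$ in $\Pg$ have no digit $a_0$ in base $b$.
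\end{enumerate}
\end{thm}

For example, take $g=b$ in (ii). In every large nonsquare base, infinitely many primes $p$ omit a given digit while $1/p$ has the maximal period $p-1$. Both parts come from one criterion, Proposition \ref{prop:criterion}. It asks only about the distribution of the sparse set in arithmetic progressions, and requires no Chebotarev theorem within that set.

For short intervals we obtain the right order of magnitude and an explicit exponent.

\begin{thm}[conditional on GRH]\label{thm:short}
\leavevmode
\begin{enumerate}
\item[(i)] Let $f\ge1$ be coprime to $ga(a-1)$. If $x$ is large in terms of $g$ and $fx^{0.93}\le h\le x$, then
\[ \#\{p\in\Pg: x<p\le x+h,\ p\equiv a \bmod f\}\gg_g \frac{h}{\phi(f)\log x}. \]
\item[(ii)] Fix $0<\delta\le0.07$. Uniformly for $x^{1-\delta}\le h\le x$,
\[ c_g-14\delta-o(1)\le\frac{\pi_g(x+h)-\pi_g(x)}{h/\log x}\le c_g+o(1). \]
\end{enumerate}
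\end{thm}

Let $q_1<q_2<\cdots$ be the elements of $\Pg$. Part (i) gives $q_{n+1}-q_n\le q_n^{0.93}$ for all large $n$, whereas \eqref{eq:hooley} gives only $O(q_n\log\log q_n/\log q_n)$. It also puts an element of $\Pg$ of size $O_g(f^{15})$ in each progression that it covers. Part (ii) gives Artin's asymptotic formula in all intervals of length $x^{1-o(1)}$.

Pollack's theorem localizes to the same intervals, with no loss in the exponent as the number of primes grows.

\begin{thm}[conditional on GRH]\label{thm:gaps}
For each $m$ there is a constant $C_m$, independent of $g$, with the following property. If $x$ is large in terms of $g$ and $m$, then $(x,x+x^{0.93}]$ contains $m$ elements of $\Pg$ lying within $C_m$ of one another.
\end{thm}

In the last section we make these $m$ primes consecutive, at the price of a longer interval (Theorem \ref{thm:consecutive}). We also say there what we have not been able to prove.

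The proofs use Hooley's division of the possible prime factors of the index of $g$ into ranges. Zoeteman \cite{zoeteman} let these ranges depend on the modulus of a progression, and Fan and Pollack \cite{FP} treated Artin's conjecture uniformly in $g$. These are the closest earlier works known to us. Sifting $p-1$ to remove small factors of the index goes back to Gupta and Murty \cite{GM} and Heath-Brown \cite{HB}, and is combined with GRH in \cite{FP}. For unrestricted primes, bounded gaps in short intervals are due to Maynard \cite{maydense}.

\subsection*{Notation} We reserve $p,q,\ell$ for primes. We write $g_0$ for the discriminant of $\Q(\sqrt g)$, $\tau$ for the divisor function, $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer. Unless called absolute, implied constants may depend on $g$ and on any other fixed parameters.

\section{Technical preparation}

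\subsection{Effective Chebotarev}
Say that $p$ \emph{fails the $q$-test} if
\[ p\equiv1\bmod q\quad\text{and}\quad g^{(p-1)/q}\equiv1\bmod p. \]
A prime $p\nmid g$ lies in $\Pg$ exactly when it fails no test. For squarefree $d$, put $K_d=\Q(\zeta_d,g^{1/d})$. A prime $p\nmid dg$ fails the $q$-test for every $q\mid d$ exactly when it splits completely in $K_d$. By \cite{hooley},
\begin{equation}\label{eq:cg}
c_g=\sum_{d\ge1}\frac{\mu(d)}{[K_d:\Q]},
\end{equation}
and the series converges absolutely.

\begin{lem}[conditional on GRH]\label{lem:cheb}
Let $J\subset[2,4x]$ be an interval, and put $\Li(J)=\int_J dt/\log t$. Let $f\le x$ and $(a,f)=1$. Each of the following holds with an error $O(x^{1/2}\log x)$.
\begin{enumerate}
\item[(i)] The number of $p\in J$ with $p\equiv a\bmod f$ is $\Li(J)/\phi(f)$.
\item[(ii)] If $2|g|<q\le x$ and $q\nmid f$, the number of these $p$ failing the $q$-test is $\Li(J)/(\phi(f)q(q-1))$.
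\item[(iii)] If $d\le x$ is squarefree, the number of $p\in J$ failing the $q$-test for every $q\mid d$ is $\Li(J)/[K_d:\Q]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L/\Q$ be Galois of degree $n$ and discriminant $\Delta_L$, and let $\sigma$ be central in $\Gal(L/\Q)$. By \cite[\S2.4]{serre}, the number of unramified $p\le y$ with Frobenius $\sigma$ is
\[ \Li(y)/n+O\big(y^{1/2}(n^{-1}\log|\Delta_L|+\log y)\big). \]
By \cite[Proposition 6]{serre}, $n^{-1}\log|\Delta_L|\le\log n+\sum_{p\mid\Delta_L}\log p$. This is $O(\log x)$ for each of the fields $\Q(\zeta_f)$, $K_q(\zeta_f)$ and $K_d$. Parts (i) and (iii) follow.

In (ii), $q$ is odd and $g$ is not a $q$th power in $\Q$. So no root of $T^q-g$ generates a Galois extension of $\Q$, and none lies in $\Q(\zeta_{fq})$. Hence $[K_q(\zeta_f):\Q]=\phi(f)q(q-1)$, and the Galois group is $(\mathbf{Z}/f\mathbf{Z})^\times\times\Gal(K_q/\Q)$. Take $\sigma=(a,1)$.
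\end{proof}

For large $q$ we use Hooley's elementary count.

\begin{lem}\label{lem:large}
The number of $p\le4x$ failing the $q$-test for some $q>Q$ is $O(x^2/Q^2)$.
\end{lem}

\begin{proof}
Such a prime divides $g^j-1$ for some $1\le j\le 4x/Q$. This nonzero integer has $O(j)$ prime factors.
\end{proof}

\subsection{Favorable residue classes}
Let $W$ be a positive multiple of $2$ and of $g_0$. Call a class $\nu\bmod W$ \emph{favorable} if
\[ (\nu,W)=1,\qquad \nu\not\equiv1\bmod q\ \text{ for all odd }q\mid W,\qquad \leg{g_0}{\nu}=-1. \]
A prime $p\nmid g$ in a favorable class passes the $q$-test for every $q\mid W$. For $q=2$ this is Euler's criterion.

\begin{lem}\label{lem:favorable}
At least one third of the classes satisfying the first two conditions are favorable. In particular, favorable classes exist.
\end{lem}

\begin{proof}
If $g_0=-3$, the first two conditions force $\nu\equiv2\bmod3$, which gives the third. Otherwise, the factorization of $g_0$ into prime discriminants contains some $D\ne-3$. Let $\ell$ be the prime dividing $D$, and fix $\nu$ modulo the part of $W$ prime to $\ell$. The third condition then prescribes the sign of $\leg{D}{\nu}$. If $\ell=2$, each sign occurs for half of the odd classes. If $\ell\ge5$, each occurs for at least $(\ell-3)/2$ of the $\ell-2$ permitted classes modulo $\ell$.
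\end{proof}

\subsection{Two sieve bounds}
The Brun--Titchmarsh inequality \cite[Theorem 2]{MV} says that an interval of length $h>f$ contains at most
\begin{equation}\label{eq:BT}
\frac{2h}{\phi(f)\log(h/f)}
\end{equation}
primes in a given reduced class modulo $f$. We also need the following case of \cite[Fundamental Lemma 6.3]{IK}.

\begin{lem}\label{lem:fundamental}
Consider a finite set with nonnegative weights, and a condition attached to each member $\ell$ of a set of odd primes not exceeding $y$. For squarefree products $d$ of these primes, suppose that the elements meeting the conditions for all $\ell\mid d$ have total weight $\rho(d)Z+r_d$. Here $\rho$ is multiplicative, with $0\le\rho(\ell)\le2/\ell$. If $D\ge y\ge2$, the elements meeting none of the conditions have total weight
\[ Z\prod_\ell(1-\rho(\ell))\,\big(1+O(e^{-\log D/\log y})\big)+O\Big(\sum_{d\le D}|r_d|\Big), \]
with absolute implied constants.
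\end{lem}

\section{Proof of Theorem \ref{thm:sparse}}

\subsection{A criterion}
The idea is to arrange that a prime in our set passes each small test for the trivial reason that $q\nmid p-1$. Most other tests fail so rarely, among \emph{all} primes, that they cannot affect a set of size $x^{1-\delta}$. What remains is a narrow range of $q$ around $x^{1/2}$, which we handle by a sieve inside the set.

\begin{prop}[conditional on GRH]\label{prop:criterion}
For each $0<\eta<\frac12$ there is a $\delta=\delta(\eta)>0$, independent of $g$, with the following property. Fix a favorable class $\nu\bmod W$. As $x\to\infty$ through some sequence, let $\A\subset[1,x]$ be a set of integers in this class, and let $X\ge x^{1-\delta}$. Suppose that
\begin{align}
\sum_{\substack{d\le x^\eta\\(d,W)=1}}\bigg|\sum_{\substack{p\in\A\\p\equiv1\bmod d}}\log p-\frac{W}{\phi(W)}\frac{X}{\phi(d)}\bigg|&\ll\frac{X}{(\log x)^2},\label{eq:A}\\
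\sum_{\substack{d\le x^{1/2+\eta}\\(d,W)=1}}\tau(d)\max_r\Big|\#\{n\in\A:n\equiv r\bmod d\}-\frac Xd\Big|&\ll\frac{X}{(\log x)^3}.\label{eq:B}
\end{align}
Then $\#(\A\cap\Pg)\gg X/(\log x)^2$.
\end{prop}

\begin{proof}
Assume $\delta\le\eta/8$, and put
\[ z=x^{2\delta},\qquad y=x^{\eta/2},\qquad V=\prod_{\ell\le z,\ \ell\nmid W}\Big(1-\frac1{\ell-1}\Big),\qquad M=\frac{W}{\phi(W)}\frac{XV}{\log x}. \]
Then $M\asymp X/(\log x)^2$. Let $\mathcal S$ be the set of primes $p\in\A$ for which $p-1$ has no odd prime factor up to $z$. Apply Lemma \ref{lem:fundamental} with weights $\log p$, density $\rho(d)=1/\phi(d)$ and $D=x^\eta$. By \eqref{eq:A}, we get $\#\mathcal S\ge M/2$ for large $x$, provided that $\delta/\eta$ is less than a suitable absolute constant. Apart from divisors of $g$, the primes in $\mathcal S$ pass every test with $q\le z$.

By Lemmas \ref{lem:cheb}(ii) and \ref{lem:large}, the number of all primes $p\le x$ failing a test with $z<q\le x^{1/2-2\delta}$ or $q>x^{1/2+\delta}$ is
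\[ \ll x/z+x^{1-2\delta}\log x=o(M). \]

Now let $x^{1/2-2\delta}<q\le x^{1/2+\delta}$, so that $q>y\ge z$. If $p\in\mathcal S$ fails the $q$-test, then $n=p$ is an element of $\A$ with $n\equiv1\bmod q$ that satisfies
\[ n\not\equiv0,1\bmod\ell\quad(\ell\le z,\ \ell\nmid W),\qquad n\not\equiv0\bmod\ell\quad(z<\ell\le y). \]
Count these $n$ by Lemma \ref{lem:fundamental}, with $Z=X/q$ and $D=y$. Since $1-\frac2\ell=(1-\frac1\ell)(1-\frac1{\ell-1})$, the main term is
\[ \ll\frac{XV}{q}\prod_{\ell\le y,\ \ell\nmid W}\Big(1-\frac1\ell\Big)\ll\frac{M}{\eta q}, \]
with absolute constants. The remainder $r_d$ involves at most $\tau(d)$ classes modulo $qd$. The moduli $qd$ with $d\le y$ are distinct and do not exceed $x^{1/2+\eta}$. So by \eqref{eq:B}, the remainders summed over $d$ and $q$ are $o(M)$.

The sum of $1/q$ over this range is $O(\delta)$, with an absolute constant. The range therefore removes $O(\delta M/\eta)+o(M)$ primes from $\mathcal S$. If $\delta/\eta$ is small enough, at least $M/4$ remain.
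\end{proof}

In both applications we take $\eta=1/100$ and $\delta=\min\{\delta(\eta),1/100\}$.

\subsection{Piatetski-Shapiro primes}
Suppose that $\gamma=1/c$ satisfies $1-\delta<\gamma<1$. Let $W=\lcm[2,g_0]$, let $\nu$ be favorable, and put
\[ \A=\{n\in(x/2,x]:n\equiv\nu\bmod W,\ n=\lfloor m^c\rfloor\text{ for some }m\},\qquad X=(1-2^{-\gamma})x^\gamma/W. \]
By \cite[Theorem 8]{BBBSW}, if $1<c<18/17$ and $(a,f)=1$, the number of primes $\lfloor m^c\rfloor\le x$ in the class $a\bmod f$ is
\[ \sum_{p\le x,\ p\equiv a\bmod f}\gamma p^{\gamma-1}+O(x^{17/39+7\gamma/13+\epsilon}), \]
uniformly in $a$ and $f$. By partial summation and Lemma \ref{lem:cheb}(i), each term of \eqref{eq:A} is $O(x^{38/39+\epsilon})$. Since $38/39+1/100<0.99<\gamma$, we have \eqref{eq:A}.

For \eqref{eq:B}, put $\psi(t)=t-\lfloor t\rfloor-\frac12$. The indicator function of the integers $n$ of the form $\lfloor m^c\rfloor$ is
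\[ (n+1)^\gamma-n^\gamma+\psi(-(n+1)^\gamma)-\psi(-n^\gamma). \]
Sum this over $n\in(x/2,x]$ in one class modulo $Wd$, where $d\le x^{0.51}$. Put $T=x/(Wd)$, so that $T\gg x^{0.49}$. The first two terms give $X/d+O(1)$. By the Erd\H{o}s--Tur\'an inequality, each $\psi$-term gives
\[ \ll Tx^{-1/50}+\sum_{j\le x^{1/50}}\frac1j\Big|\sum_t e\big(j(Wdt+r)^\gamma\big)\Big| \]
for some $r$, where $t$ runs over an interval of length $\asymp T$ on which $Wdt+r\asymp x$. The phase has third derivative $\asymp\lambda:=jx^\gamma T^{-3}$. By van der Corput's third derivative test \cite[Theorem 5.11]{titchmarsh}, the inner sum is
\[ \ll T\lambda^{1/6}+T^{1/2}\lambda^{-1/6}\ll Tx^{-0.07}. \]
Thus the left side of \eqref{eq:B} is $\ll x^{0.98}(\log x)^2$. Proposition \ref{prop:criterion} now proves Theorem \ref{thm:sparse}(i).

\subsection{Primes with a missing digit}
The Fourier estimates in this subsection follow Dartyge and Mauduit \cite{DM} and Maynard \cite{maylarge}; see also \cite{nath}. We include proofs of the crude forms that we need.

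Let $W_2$ be the part of $\lcm[2,g_0]$ prime to $b$, and put $W=b^3W_2$. This is a multiple of $2$ and of $g_0$. By Lemma \ref{lem:favorable} and the Chinese remainder theorem, the favorable classes project onto a proportion at least
\[ \frac16\prod_{\ell\mid b,\ \ell>2}\Big(1-\frac2\ell\Big)\gg\frac1{(\log b)^2} \]
of the classes modulo $b^3$, with an absolute constant. For large $b$ this exceeds $3/b$. So there is a favorable $\nu$ whose least residue $r$ modulo $b^3$ has none of its three digits equal to $a_0$. Let $x=b^{s+3}$ with $s\to\infty$, and put
\[ \B=\Big\{r+b^3\sum_{i<s}n_ib^i:0\le n_i<b,\ n_i\ne a_0\Big\},\qquad \A=\{n\in\B:n\equiv\nu\bmod W_2\}. \]
Take $X=\#\B/W_2$. If $b$ exceeds an absolute constant, then $X\ge x^{1-\delta}$ for large $s$.

\subsubsection*{Fourier estimates}
Put
\[ u(\alpha)=\frac1{b-1}\Big|\sum_{0\le n<b,\ n\ne a_0}e(n\alpha)\Big|,\qquad U(\alpha)=\prod_{i<s}u(b^i\alpha). \]
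Then $|\sum_{n\in\B}e(n\alpha)|=\#\B\cdot U(b^3\alpha)$. Let $u^*(\alpha)=\sup_{|\xi|\le1/b}u(\alpha+\xi)$. Since
\[ u(\alpha)\le\min\Big\{1,\frac{1+1/(2\|\alpha\|)}{b-1}\Big\}, \]
we have $\sum_{t<b}u^*(\alpha+t/b)\ll\log b$, with an absolute constant. For large $b$ this sum is at most $b^{1/20}$. Summing over the digits of $j$, starting from the highest, we obtain for $0\le l\le s$ that
\begin{equation}\label{eq:L1}
\sum_{j<b^l}\ \sup_{|\xi|\le b^{-l}}U(j/b^l+\xi)\le\sum_{j<b^l}\prod_{i<l}u^*(b^{i-l}j)\le b^{l/20}.
\end{equation}

Write $U_d=\sum_{j\bmod d,\,(j,d)=1}U(j/d)$. Distinct fractions with denominators at most $2Q$ differ by at least $1/(4Q^2)$. Taking the largest $l\le s$ with $b^l\le Q^2$ in \eqref{eq:L1} gives
\begin{equation}\label{eq:LS}
\sum_{d\le2Q}U_d\ll Q^{1/10}+Q^2x^{-19/20}.
\end{equation}

Next suppose that $1<d\le(\log x)^{20}$ and $(bj,d)=1$. Then $\|b^ij/d\|\ge1/d$ for all $i$. Also $\|b\beta\|=b\|\beta\|$ whenever $\|\beta\|<1/(2b)$. So every run of $O(\log\log x)$ consecutive indices $i$ contains one with $\|b^ij/d\|\ge1/(2b)$. For such $i$, the factor $u(b^ij/d)$ is bounded away from $1$ in terms of $b$, because two consecutive digits are allowed. Hence $U_d$ is smaller than any fixed negative power of $\log x$.

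\subsubsection*{Verification of \eqref{eq:B}}
Let $E(d)$ be the maximum over $a$ of $|\#\{n\in\B:n\equiv a\bmod d\}-\#\B/d|$. If $(d,b)=1$, additive characters give $E(d)\le(\#\B/d)\sum_{d'\mid d,\,d'>1}U_{d'}$. Use the last paragraph for $d'\le(\log x)^{20}$, and \eqref{eq:LS} in dyadic ranges beyond that. This yields
\begin{equation}\label{eq:typeI}
\sum_{\substack{d\le x^{2/3}\\(d,b)=1}}\tau(d)E(d)\ll\#\B\,(\log x)^2\sum_{\substack{1<d'\le x^{2/3}\\(d',b)=1}}\frac{\tau(d')U_{d'}}{d'}\ll\frac{X}{(\log x)^5},
\end{equation}
which implies \eqref{eq:B}.

\subsubsection*{Verification of \eqref{eq:A}}
Proper prime powers are negligible. So we must sum $\Lambda(n)$ over those $n\in\B$ lying in a reduced class modulo $f=W_2d$, where $d\le x^{1/100}$ and $(d,W)=1$. Split
\[ \Lambda(n)=-\sum_{v\mid n}\mu(v)\log v=\Lambda^\sharp(n)+\Lambda^\flat(n), \]
according as $v\le x^{1/2}$ or $v>x^{1/2}$. Only $v$ coprime to $fb$ occur. The contribution of $\Lambda^\sharp$ is
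\[ -\frac{\#\B}{f}\sum_{\substack{v\le x^{1/2}\\(v,fb)=1}}\frac{\mu(v)\log v}{v}+O\bigg(\log x\sum_{\substack{v\le x^{1/2}\\(v,fb)=1}}E(fv)\bigg). \]
By the Riemann Hypothesis, the first sum is $-fb/\phi(fb)+O(x^{-1/5})$. This produces the main term $WX/(\phi(W)\phi(d))$. By \eqref{eq:typeI}, the errors summed over $d$ are $O(X/(\log x)^4)$.

Under GRH, $\sum_{v\le y}\mu(v)e(v\alpha)\ll y^{3/4+\epsilon}$ uniformly in $\alpha$ \cite{BH}. Writing $n=vt$ and summing first over $v$, we get
\[ \sum_{n<x}\Lambda^\flat(n)e(n\alpha)\ll x^{\epsilon}\sum_{t\le x^{1/2}}(x/t)^{3/4}\ll x^{7/8+\epsilon}. \]
Detect the class modulo $f$ by additive characters. Expand the indicator of $\B$ in additive characters modulo $x$; by \eqref{eq:L1}, its coefficients have total absolute value at most $x^{1/20}$. After summing over $d$, the contribution of $\Lambda^\flat$ is $\ll x^{7/8+1/20+1/100+\epsilon}$, which is acceptable. This proves \eqref{eq:A}.

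Theorem \ref{thm:sparse}(ii) now follows from Proposition \ref{prop:criterion} when $x$ is a power of $b$, and hence for all large $x$.

\section{Proof of Theorem \ref{thm:short}}

In an interval of length $x^\theta$, Lemma \ref{lem:cheb} handles $q$ up to about $x^{\theta-1/2}$, and Lemma \ref{lem:large} handles $q$ beyond about $x^{1-\theta/2}$. For $\frac34<\theta<1$, the loss from the range in between is measured by
\[ \kappa(\theta)=\int_{\theta-1/2}^{1-\theta/2}\frac{2\,d\alpha}{\alpha(\theta-\alpha)}=\frac2\theta\log\frac{2-\theta}{(2\theta-1)(3\theta-2)}. \]
We have $\kappa(0.93)=0.9767\ldots$. Moreover,
\[ \frac{\kappa(1-\delta)}{\delta}=\frac2{1-\delta}\sum_{j\ge1}\frac{3^j+2^j-(-1)^j}{j}\,\delta^{j-1} \]
increases with $\delta$. Hence
\begin{equation}\label{eq:kappa}
\kappa(1-\delta)\le\frac{0.977}{0.07}\,\delta<14\delta\qquad(0<\delta\le0.07).
\end{equation}

\begin{prop}[conditional on GRH]\label{prop:tail}
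Fix $\frac34<\theta<1$ and an integer $z>2|g|$. Suppose that $(a,f)=1$ and $fx^\theta/\log x\le h\le x$. The number of $p\in(x,x+h]$ with $p\equiv a\bmod f$ that fail the $q$-test for some $q>z$ not dividing $f$ is at most
\[ \big(\kappa(\theta)+1/z+o(1)\big)M,\qquad\text{where } M=\frac{h}{\phi(f)\log x}, \]
uniformly in $a$, $f$ and $h$.
\end{prop}

\begin{proof}
Note that $M\ge x^\theta/(\log x)^2$. Put $Q_1=x^{\theta-1/2}(\log x)^{-4}$ and $Q_2=x^{1-\theta/2}(\log x)^2$. By Lemma \ref{lem:cheb}(ii), the range $z<q\le Q_1$ contributes at most
\[ M\sum_{q>z}\frac1{q(q-1)}+O(Q_1x^{1/2}\log x)\le(1/z+o(1))M. \]
By Lemma \ref{lem:large}, the range $q>Q_2$ contributes $o(M)$. For the remaining $q$, we keep only the congruence $p\equiv1\bmod q$. By \eqref{eq:BT} and Mertens' theorem, they contribute at most
\[ (1+o(1))M\sum_{Q_1<q\le Q_2}\frac{2\log x}{q\log(x^\theta/q)}=(\kappa(\theta)+o(1))M. \qedhere \]
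\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
For (i), put $z=1000+2|g|$. Let $W$ be the least common multiple of $g_0$ and the primes up to $z$ that do not divide $f$. Our hypothesis makes $f$ odd and coprime to $g_0$. So $W$ is even, coprime to $f$, and bounded in terms of $g$.

Choose a favorable class $\nu\bmod W$, and consider the primes in $(x,x+h]$ with $p\equiv\nu\bmod W$ and $p\equiv a\bmod f$. By Lemma \ref{lem:cheb}(i), there are $(1+o(1))h/(\phi(Wf)\log x)$ of them. They pass the $q$-test for all $q\mid Wf$, and so for all $q\le z$. By Proposition \ref{prop:tail} with modulus $Wf$, the proportion failing any other test is at most $0.977+0.001+o(1)$. This proves (i).

For (ii), fix a large $z$. By Lemma \ref{lem:cheb}(iii) and inclusion--exclusion, the number of $p\in(x,x+h]$ passing all tests with $q\le z$ is $(c_g(z)+o(1))h/\log x$. Here $c_g(z)$ is the part of \eqref{eq:cg} with $d\mid\prod_{q\le z}q$. Apply Proposition \ref{prop:tail} with $f=1$ and $\theta=1-\delta$, use \eqref{eq:kappa}, and let $z\to\infty$.
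\end{proof}

\section{Proof of Theorem \ref{thm:gaps}}

\subsection{The Maynard--Tao weights}
Fix $k\ge2$. Following \cite{pollack}, put
\[ h_i=(i-1)\,(9k^24^k)!\quad(1\le i\le k),\qquad z=\log\log\log x,\qquad W=\lcm\Big[g_0,\prod_{p\le z}p\Big]. \]
For large $x$, the primes dividing $W$ are exactly those up to $z$. Pollack's choice of residue class \cite[Lemma 3.3]{pollack} reads as follows in our terminology.

\begin{lem}\label{lem:pollack}
For large $x$, there is a $\nu$ for which all the classes $\nu+h_1,\dots,\nu+h_k$ modulo $W$ are favorable.
\end{lem}

By a \emph{cutoff} we mean a function $F\colon[0,\infty)^l\to\R$ that is a finite linear combination of products of smooth, compactly supported functions of one variable. Put $B=\frac{\phi(W)}{W}\log x$ and
\[ \lambda_F(\mathbf d)=F\Big(\frac{\log d_1}{\log x},\dots,\frac{\log d_l}{\log x}\Big)\prod_{i=1}^l\mu(d_i),\qquad I(F)=\int_{[0,\infty)^l}\Big(\frac{\partial^lF}{\partial t_1\cdots\partial t_l}\Big)^2d\mathbf t. \]
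Let $F_j$ be the cutoff in $l-1$ variables obtained by setting $t_j=0$. We quote two results. The first is \cite[Lemma 4.1]{polymath}, extended by bilinearity. The second follows from \cite[Proposition 4.3]{maynard} by the rescaling and smoothing in \cite[\S5.1]{polymath}.

\begin{lem}\label{lem:asymp}
Fix a cutoff $F$ in $l$ variables. Let $q=1$, or let $q$ be a prime in $(z,x]$. Uniformly in $q$,
\[ \sideset{}{'}\sum_{\mathbf d,\mathbf d'}\frac{\lambda_F(\mathbf d)\lambda_F(\mathbf d')}{\prod_i[d_i,d_i']}=(I(F)+o(1))B^{-l}, \]
where the prime restricts the sum to terms with $W,q,[d_1,d_1'],\dots,[d_l,d_l']$ pairwise coprime. The same holds with $\phi([d_i,d_i'])$ in the denominator.
\end{lem}

\begin{lem}\label{lem:maynard}
Given $\eta>0$ and $A_0>0$, there are $k\ge2$ and a cutoff $F$ in $k$ variables, vanishing for $t_1+\dots+t_k>\eta$, such that $\sum_jI(F_j)>A_0I(F)>0$.
\end{lem}

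Fix $\frac34<\theta<1$ and put $h=x^\theta/2$. Let $\nu$ be any class with the property in Lemma \ref{lem:pollack}. For a cutoff $F$ in $k$ variables, set
\[ w_F(n)=\Big(\sum_{d_i\mid n+h_i\ \forall i}\lambda_F(\mathbf d)\Big)^2. \]
Choose $n\in(x,x+h]$ with $n\equiv\nu\bmod W$ at random, with probability proportional to $w_F(n)$. Let $X$ be the number of primes among $n+h_1,\dots,n+h_k$, and let $Y$ be the number of these primes that lie outside $\Pg$. The key point is that the loss $\kappa(\theta)$ does not grow with $k$.

\begin{prop}[conditional on GRH]\label{prop:weights}
For each $\epsilon>0$ there is an $\eta=\eta(\theta,\epsilon)>0$ with the following property. Suppose that $F$ vanishes for $t_1+\dots+t_k>\eta$ and that $I(F)>0$. Put $A=\sum_jI(F_j)/I(F)$. Then as $x\to\infty$,
\[ \E[X]=A+o(1)\qquad\text{and}\qquad\E[Y]\le(\kappa(\theta)+\epsilon)A+o(1). \]
\end{prop}

To deduce Theorem \ref{thm:gaps}, take $\theta=0.93$ and $\epsilon=0.003$. Use Lemma \ref{lem:maynard} to choose $k$ and $F$ with $A>50m$; these choices do not involve $g$. Then $\E[X-Y]\ge0.02A-o(1)>m-1$ for large $x$. So for some $n$, at least $m$ of the $n+h_i$ lie in $\Pg$. We may take $C_m=h_k$.

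\subsection{Proof of Proposition \ref{prop:weights}}
By the integral formula for $\kappa$, we can choose $0<\eta<1/100$ and a partition
\[ \theta-\tfrac12-3\eta=\alpha_0<\alpha_1<\dots<\alpha_s=1-\tfrac\theta2+\eta \]
for which the positive numbers $\rho_r=(\theta-\alpha_r)/2-2\eta$ satisfy
\[ \sum_{r=1}^s\rho_r^{-1}\log(\alpha_r/\alpha_{r-1})<\kappa(\theta)+\epsilon. \]
Smoothing the function $\max\{0,1-t/\rho_r\}$, we get smooth $G_r$ on $[0,\infty)$, supported in $[0,\rho_r]$, with $G_r(0)=1$ and
\begin{equation}\label{eq:G}
\sum_{r=1}^sI(G_r)\log(\alpha_r/\alpha_{r-1})<\kappa(\theta)+\epsilon.
\end{equation}

Below, $n$ always runs over the integers in $(x,x+h]$ congruent to $\nu$ modulo $W$. Put $M=h/(WB^k)=x^{\theta-o(1)}$. We make two observations about the terms that arise on expanding a weight.

First, a term vanishes unless $W$ and the $[d_i,d_i']$ are pairwise coprime. Indeed, each $n+h_i$ is coprime to $W$, and every prime factor of a nonzero difference $h_j-h_i$ divides $W$.

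Second, suppose that we also require $n+h_j\equiv1\bmod q$, where $q>z$. Then a term vanishes unless $q$ is coprime to every $[d_i,d_i']$. Otherwise $q$ would divide $h_j-h_i-1$, which is odd and bounded.

\subsubsection*{The total weight and the primes}
We have $\sum_{\mathbf d}|\lambda_F(\mathbf d)|\le x^{\eta+o(1)}$. Counting $n$ in each progression with error $O(1)$ and using Lemma \ref{lem:asymp}, we find that
\begin{equation}\label{eq:S1}
\sum_nw_F(n)=(I(F)+o(1))M.
\end{equation}
If $n+h_j$ is prime, only terms with $d_j=d_j'=1$ occur. Each such term confines $n+h_j$ to a reduced class modulo $f=W\prod_{i\ne j}[d_i,d_i']$. Lemmas \ref{lem:cheb}(i) and \ref{lem:asymp} give
\[ \sum_{n+h_j\text{ prime}}w_F(n)=\frac{(I(F_j)+o(1))h}{\phi(W)B^{k-1}\log x}+O(x^{1/2+2\eta+o(1)})=(I(F_j)+o(1))M. \]
This proves the formula for $\E[X]$.

Now fix $j$. Let $T_q$ be the sum of $w_F(n)$ over those $n$ for which $n+h_j$ is a prime failing the $q$-test. By the choice of $\nu$, we have $T_q=0$ for $q\le z$. Three ranges remain.

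\subsubsection*{The range $z<q\le x^{\alpha_0}$}
By the second observation, we may assume $q\nmid f$. Lemmas \ref{lem:cheb}(ii) and \ref{lem:asymp} then give
\[ T_q=\frac{(I(F_j)+o(1))M}{q(q-1)}+O(x^{1/2+2\eta+o(1)}), \]
uniformly in $q$. The sum over this range is $O(M/z+x^{\theta-\eta+o(1)})=o(M)$.

\subsubsection*{The range $q>x^{\alpha_s}$}
By Lemma \ref{lem:large}, only $O(x^{\theta-2\eta})$ values of $n$ are involved, each for a single $q$. The divisor bound gives $w_F(n)\le x^{o(1)}$. So this range also contributes $o(M)$.

\subsubsection*{The range $x^{\alpha_0}<q\le x^{\alpha_s}$}
Suppose that $x^{\alpha_{r-1}}<q\le x^{\alpha_r}$. Define a cutoff in $k$ variables by
\[ F^*(\mathbf t)=G_r(t_j)\,F_j\big((t_i)_{i\ne j}\big). \]
Then $I(F^*)=I(G_r)I(F_j)$, and $w_{F^*}(n)=w_F(n)$ whenever $n+h_j$ is prime. As $w_{F^*}\ge0$, we may discard the primality condition. Our two observations and Lemma \ref{lem:asymp} give
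\[ T_q\le\sum_{n+h_j\equiv1\bmod q}w_{F^*}(n)=\big(I(G_r)I(F_j)+o(1)\big)\frac Mq+O(x^{2\rho_r+2\eta+o(1)}). \]
The last errors sum to $O(x^{\theta-2\eta+o(1)})$ over $q\le x^{\alpha_r}$. By Mertens' theorem and \eqref{eq:G}, the whole range contributes at most $\big((\kappa(\theta)+\epsilon)I(F_j)+o(1)\big)M$.

Summing over $j$ and dividing by \eqref{eq:S1} gives the bound for $\E[Y]$. \qed

\section{Concluding remarks}

Proposition \ref{prop:weights} also yields runs of consecutive primes. In \cite{pollack} this is done by arranging that $Y=0$, which our estimate for $\E[Y]$ does not allow. It is enough, however, for $Y$ to be a small fraction of $X$.

\begin{thm}[conditional on GRH]\label{thm:consecutive}
For each $m$ there is a constant $C_m'$, independent of $g$, with the following property. If $x$ is large in terms of $g$ and $m$, then $(x,x+x^{1-0.07/m}]$ contains $m$ consecutive primes that all belong to $\Pg$ and lie within $C_m'$ of one another.
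\end{thm}

\begin{proof}
Take $\theta=1-0.07/m$ and $\epsilon=0.003/m$. By \eqref{eq:kappa}, $m(\kappa(\theta)+\epsilon)\le0.98$. With $\eta=\eta(\theta,\epsilon)$, use Lemma \ref{lem:maynard} to choose $k$ and $F$ with $A>50m$.

We adjust $\nu$ as in \cite[\S4]{pollack}. To the even numbers $t\in[0,h_k]$ other than the $h_i$, assign distinct primes $\ell_t\in(z/2,z]$. Change $\nu$ modulo each $\ell_t$ so that $\nu\equiv-t\bmod\ell_t$. For large $x$, the prime $\ell_t$ divides none of the nonzero integers $g_0$, $h_i-t$, $h_i-t-1$. So the classes $\nu+h_i$ are still favorable. Since $n$ is odd, every prime in $[n,n+h_k]$ is now one of the $n+h_i$.

Proposition \ref{prop:weights} gives $\E[X-mY]\ge0.02A-o(1)>m-1$. Hence some $n$ satisfies $X-Y>(m-1)(Y+1)$. The $Y$ primes of $[n,n+h_k]$ outside $\Pg$ cut the other $X-Y$ primes into at most $Y+1$ runs. One of these runs has length at least $m$.
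\end{proof}

Our results fall short of the full conjecture in several ways. We do not improve the error term in \eqref{eq:hooley}, and we obtain no asymptotic formula in a set of density $x^{-\delta}$ with $\delta>0$ fixed. The lower bounds in Theorem \ref{thm:sparse} should be too small by a factor of $\log x$. The exponent $0.93$ is far from the $\frac12+\epsilon$ that GRH gives for unrestricted primes. For intervals, the loss comes from the primes $q$ near $x^{1/2}$, where we count every $p\equiv1\bmod q$ as a failure although only one in $q$ should fail.

\end{document}
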